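\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\K}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sys}{\mathcal S}
\newcommand{\DQ}{\mathcal{DQ}}
\newcommand{\mm}{\underline m}
\newcommand{\nn}{\underline n}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}

\title[Quantum lens spaces of arbitrary dimension]{Equivariant isomorphism of quantum lens spaces of arbitrary dimension}
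\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eilers and Zegers asked when two quantum lens spaces are isomorphic in a way that preserves the circle action. We give a necessary and sufficient condition, valid in every dimension and for every order $r$ of the cyclic group, in terms of one Laurent polynomial in three variables. It shows that their main conjecture is false: already in dimension $7$ there are quantum lens spaces which are equivariantly isomorphic after stabilisation but not before.

Computer experiments for $r=5$ and $r=8$ had suggested that the classification is governed by a regular language. We prove that for every prime power $r$, a single finite automaton decides stable equivariant isomorphism in all dimensions. For a set of $r$ of density one, neither the stable nor the exact relation is regular. We solve the case $r=8$ explicitly, and show for every $r$ that almost all quantum lens spaces of large dimension, with their circle actions, determine their weights up to a scalar.
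\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

The quantum sphere $C(S_q^{2k-1})$, $0<q<1$, of Vaksman and Soibelman \cite{VS} has generators $z_1,\dots,z_k$ which deform the coordinate functions on the unit sphere of $\mathbb C^k$. Let $r\geq2$, and let $\mm=(m_1,\dots,m_k)$ be a vector of units modulo $r$, called weights. The group $\Z/r$ acts by $z_j\mapsto e^{2\pi im_j/r}z_j$, and the fixed point algebra
\[
A(r;\mm)=C(L_q^{2k-1}(r;\mm))
\]
is a \emph{quantum lens space} of dimension $2k-1$. Multiplying all $z_j$ by the same scalar gives a circle action $\gamma$ on it.

Hong and Szyma\'nski \cite{HS} identified these algebras with graph $C^*$-algebras. Their isomorphism problem is therefore covered by the general theory of \cite{ERRS}, and it has been studied in terms of the weights in \cite{JKR,GZ}. The equivariant problem was introduced by Eilers and Zegers \cite{EZ}. They solved it in dimension $3$, in dimension $5$ for prime $r$, and for $r\in\{3,4,6,12\}$, where the ideal structure of the fixed point algebra suffices. For the remaining cases they made two predictions which concern all dimensions. Their main conjecture \cite[Conjecture 7.6]{EZ} is that the statements
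\begin{enumerate}[(I)]
\item $(A(r;\mm),\gamma)\cong(A(r;\nn),\gamma)$,
\item $\DQ^1(r;\mm)\cong\DQ^1(r;\nn)$,
\item $(A(r;\mm)\otimes\KK,\gamma\otimes\id)\cong(A(r;\nn)\otimes\KK,\gamma\otimes\id)$,
\item $\DQ(r;\mm)\cong\DQ(r;\nn)$
\end{enumerate}
are always equivalent. Here $\DQ^1$ and $\DQ$ are the dimension quadruples recalled in Section \ref{sec:DQ}. The second prediction \cite[Conjectures 7.4 and 7.5]{EZ} is that for $r=5$ and $r=8$ the isomorphic pairs are described by certain regular languages.

In this paper we treat all orders and dimensions. Theorem \ref{criterion} characterises (I) and (III) by divisibility conditions on one Laurent polynomial. Our main results are derived from it.
\begin{itemize}
\item The main conjecture is false. We have (I)$\Leftrightarrow$(II) and (III)$\Leftrightarrow$(IV), but (III) does not imply (I). This happens in dimension $7$ whenever $r$ is divisible by the square of an odd prime (Theorem \ref{dim7}), and in some dimension for almost all $r$ (Theorem \ref{nonregular}).
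\item For every prime power $r$, the pairs satisfying (III) form a regular language (Theorem \ref{regular}). For almost all $r$, neither the pairs satisfying (I) nor those satisfying (III) do (Theorem \ref{nonregular}).
\item For $r=8$ the four statements are equivalent, and we list all isomorphic pairs (Theorem \ref{eight}).
\item For every $r$, outside an exponentially small proportion of the vectors $\mm$, each of the four statements forces $\nn$ to be a multiple of $\mm$ (Theorem \ref{rigid}).
\end{itemize}

The passage from $K$-theory to $C^*$-algebras, Theorem \ref{lifting}, belongs to the circle of Hazrat's conjectures \cite{Ha}. Their algebraic form fails in general \cite{BD}. For graphs with disjoint cycles the pointed form is treated by Va\v s \cite{Va}, and the unpointed form is proved for certain graphs with two or three cycles in \cite{CGGH,ADN}. We need corners and any number of cycles, so we include a proof, but we regard this step as a variant of those results. The invariants in Proposition \ref{torsion} have the form of Reidemeister torsions of classical lens spaces \cite{Fr,Mi}. The reflection $w\mapsto2-w$, which drives Section \ref{sec:two}, already appears in \cite[Section 5]{EZ}.

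Sections \ref{sec:QLS} and \ref{sec:DQ} reduce the problem to one about ordered modules, and Section \ref{sec:int} contains the criterion and the rigidity theorem. Section \ref{sec:7} deals with dimension $7$. Sections \ref{sec:pp}--\ref{sec:two} treat prime powers, the case $r=8$, and orders with two prime factors. Section \ref{sec:further} says what remains open.

\subsection{Preliminaries and notation}
We write $\mm\simeq\nn$ for (I) and $\mm\sim\nn$ for (III). Put $U=(\Z/r)^\times$, and let $\mu_r$ be the group of $r$th roots of unity. Fractions of weights are computed in $\Z/r$. Since $A(r;\alpha\mm)=A(r;\mm)$ for $\alpha\in U$, weight vectors may be rescaled freely. Let
\[
\Lambda=\Z[t^{\pm1}],\quad R=\Lambda[x]/(x^r-1),\quad R'=\Lambda[y]/(y^r-1),\quad S=R\otimes_\Lambda R',
\]
\[
f_i=1-tx^{m_i},\quad g_i=1-ty^{n_i},\quad F_i=f_1\cdots f_i,\quad G_i=g_1\cdots g_i,
\]
with $F_0=G_0=1$. For $i\leq j$ put
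\[
r_{ij}=\gcd(r,m_{i+1}-m_i,\dots,m_j-m_{j-1}),
\]
so that $r_{ii}=r$. The extreme $t$-coefficients of a product of $f_i$'s or $g_i$'s are units, so the quotient by such a product is torsion free. Hence divisibility by it can be tested in $\mathbb C[t^{\pm1}]$ after substituting elements of $\mu_r$ for $x$ and $y$. We use this without comment.

A language is \emph{regular} if a finite automaton accepts it. Regular languages are closed under Boolean operations, homomorphisms and inverse homomorphisms. We read a pair $(\mm,\nn)$ as the word $(m_1,n_1)\cdots(m_k,n_k)$ over the alphabet $U\times U$.

We need two classical results. \emph{Dickson's lemma} says that every sequence in $\mathbb N^N$ has a nondecreasing subsequence; in particular every subset has finitely many minimal elements. \emph{Franz's independence lemma} (\cite{Fr}, \cite[\S12]{Mi}) says that integers $(b_j)_{j\in U}$ all vanish if $b_j=b_{-j}$, $\sum b_j=0$, and $\prod_j(1-\zeta^j)^{b_j}=1$ for all $\zeta\in\mu_r\setminus\{1\}$.

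\section{Quantum lens spaces}\label{sec:QLS}

We use two descriptions of $A=A(r;\mm)$ from \cite{HS}; see also \cite[Section 1]{EZ}. Let $E$ be the graph with vertices $(i,b)$, where $1\leq i\leq k$ and $b\in\Z/r$, and with one edge $(i,b)\to(j,b+m_i)$ for each $j\geq i$. Then $A$ is the full corner of $C^*(E)$ given by the sum of the projections $p_i$ at the vertices $(i,0)$, and $\gamma$ is the restriction of the gauge action.

This corner is itself a graph algebra with vertex projections $p_1,\dots,p_k$. Its graph has one loop at each vertex, and every other edge increases the index. The generating partial isometries come from paths in $E$, so they are homogeneous for $\gamma$, and the loops have degree $r$. Moreover $(1-p_1)A(1-p_1)=A(r;m_2,\dots,m_k)$.

Let $\K$ denote the compact operators on a separable Hilbert space which contains every character of $\T$ infinitely often. We reserve $\KK$ for the compact operators with trivial action. The group $K_0^\T(A)=K_0((A\otimes\K)^\T)$ is an ordered $\Lambda$-module, with $[ww^*]=t^a[w^*w]$ for a partial isometry $w$ of degree $a$.

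\begin{lemma}\label{module}
The algebra $(A\otimes\K)^\T$ is AF, and $K_0^\T(A)\cong M:=R/(F_k)$. The class of the unit is $1$. The positive cone is generated by the elements $t^ax^bF_{i-1}$.
\end{lemma}

\begin{proof}
The algebra is Morita equivalent to $C^*(E)\rtimes\T$, which is the AF algebra of the skew product graph $E\times_1\Z$. Its $K_0$-group is the $R$-module with generators $p_i$ and relations $p_i=tx^{m_i}(p_i+\dots+p_k)$. The monomial multiples of the $p_i$ generate the cone. For $P_i=p_i+\dots+p_k$ the relations read $P_{i+1}=f_iP_i$ with $P_{k+1}=0$, and $P_1$ is the class of the unit.
\end{proof}

Put $M_i=F_{i-1}M$. We identify $M_i/M_{j+1}$ with $R/(f_i\cdots f_j)$ and grade it by $\Z/r_{ij}$, with $\deg t=1$ and $\deg x=-1/m_i$. Each \emph{layer} $M_i/M_{i+1}$ is a copy of $\Lambda/(t^r-1)$. So the elements $b_{i,a}=t^aF_{i-1}$, $0\leq a<r$, form a $\Z$-basis of $M$. Order the indices by
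\[
(i,a)\succ(j,b)\iff i<j\ \text{ and }\ a\equiv b\pmod{r_{ij}}.
\]
The next lemma is a version of \cite[Lemma 4.3]{EZ}.

\begin{lemma}\label{cone}
An element of $M$ is positive if and only if its coefficients at the maximal indices of its support are positive.
\end{lemma}

\begin{proof}
For every $N\geq0$ we have
\begin{equation}\label{expand}
F_{i-1}=(tx^{m_i})^NF_{i-1}+\sum_{j=0}^{N-1}(tx^{m_i})^jF_i .
\end{equation}
In the layer $i+1$, the elements $t^a(tx^{m_i})^jF_i$ run periodically through all basis vectors below $(i,a)$. Every monomial $w$ is a power of $tx^{m_i}$ times $t^a$ for a unique $0\leq a<r$. By \eqref{expand} and descending induction on $i$, the element $wF_{i-1}-b_{i,a}$ is supported strictly below $(i,a)$. So the generators of the cone satisfy the condition, and it is preserved by sums.

Conversely, assume that the condition implies positivity in $M_{i+1}$, and let $z$ be supported strictly below $(i,a)$. Then $z+t^a\sum_{j<N}(tx^{m_i})^jF_i$ satisfies the condition for large $N$, so $b_{i,a}+z\geq0$ by \eqref{expand}. Every element of $M_i$ satisfying the condition is a sum of such elements and of an element of $M_{i+1}$ satisfying it.
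\end{proof}

\section{Dimension quadruples}\label{sec:DQ}

The quadruple $\DQ^1(r;\mm)$ consists of the group $M$, its cone, the action of $t$, and the element $1$. In $\DQ(r;\mm)$ this element is replaced by the order ideal it generates. Primes denote the objects attached to $\nn$, so $M'=R'/(G_k)$. Order isomorphisms are always understood to be $\Lambda$-linear.

\begin{proposition}\label{orderiso}
A $\Lambda$-linear map $\phi:M\to M'$ is an order isomorphism if and only if
\begin{enumerate}[(i)]
\item $\phi(M_i)\subseteq M_i'$, and $\phi$ acts on the $i$th layer as $t^{\ell_i}$ for some $\ell_i\in\Z/r$;
\item for all $i\leq j$ we have $r_{ij}=r'_{ij}$, and the induced map $M_i/M_{j+1}\to M'_i/M'_{j+1}$ is homogeneous.
\end{enumerate}
The degree in (ii) is then congruent to both $\ell_i$ and $\ell_j$ modulo $r_{ij}$.
\end{proposition}

\begin{proof}
The last claim follows by looking at the top and bottom layers. By Lemma \ref{cone}, the order ideals are the spans of the downward closed sets of indices. The join-irreducible ones are the spans $I_{i,a}$ of the indices $\preceq(i,a)$. Note that $I_{i,a}$ consists of those $z\in M_i$ whose image in $M_i/M_{j+1}$ has degree $a$ for every $j\geq i$.

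An order isomorphism thus induces an isomorphism of the index posets. It preserves the level $i$, which is determined by the height. It preserves $r_{ij}$, since $r/r_{ij}$ indices of level $j$ lie below $(i,a)$. On each layer it is a permutation of the basis commuting with $t$, which gives (i). Then $\phi(I_{i,a})=I'_{i,a+\ell_i}$ and $\ell_i\equiv\ell_j\pmod{r_{ij}}$, which gives (ii).

Conversely, under (i) and (ii) the map $(i,a)\mapsto(i,a+\ell_i)$ is an isomorphism of posets, and $\phi(b_{i,a})$ is $b'_{i,a+\ell_i}$ plus terms strictly below it. Now apply Lemma \ref{cone}.
\end{proof}

We realise order isomorphisms by adding one vertex at a time. Let $D=A(r;m_2,\dots,m_k)\otimes\K$. For an invariant projection $b\in D$, let $\TT(D,b)$ be the universal $C^*$-algebra generated by $D$ and partial isometries $s,v$ with
\[
v^*v=b,\qquad p:=s^*s=ss^*+vv^*,\qquad pD=0.
\]
Give $s$ degree $r$ and $v$ degree $0$. Since $D^\T$ is a stable AF algebra, $\TT(D,b)$ depends only on the class $\beta$ of $b$, and every positive class occurs. We also write it as $\TT(D,\beta)$.

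The algebra $A$ is a full corner of $\TT(D,(1-t^r)[p_1])$, with $p$ corresponding to $p_1$. To see this, let $e$ run through the edges leaving the first vertex, other than the loop. Choose rank one partial isometries $\kappa_e\in\K$ with a common source $\kappa$, orthogonal ranges, and $\deg\kappa_e=\deg s_e$. Put $v=\sum s_e\otimes\kappa_e^*$ and $s=s_{\rm loop}\otimes\kappa$. Then $s_e\otimes\kappa=v(s_e^*s_e\otimes\kappa_e)$, and the relations above are equivalent to the Cuntz--Krieger relations at the first vertex. So $\TT(D,v^*v)$ is the corner of $A\otimes\K$ given by $p_1\otimes\kappa+(1-p_1)\otimes1$.

The following move is a form of the positive elementary operations of symbolic dynamics \cite{BW}.

\begin{lemma}\label{move}
Let $c\geq0$ be a class with $t^rc\leq\beta$. Then $\TT(D,\beta)$ is equivariantly a full corner of $\TT(D,\beta+(1-t^r)c)$. The inclusion fixes $D$ and sends $[p]$ to $[p]-c$.
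\end{lemma}

\begin{proof}
Choose orthogonal invariant projections $b_0,b_1,b_2\in D$ of classes $\beta-t^rc$, $c$ and $t^rc$. Choose $w\in D$ of degree $r$ with $w^*w=b_1$ and $ww^*=b_2$. In $\TT(D,b_0+b_1)$ put
\[
z=vb_1,\qquad\tilde s=s(p-zz^*),\qquad\tilde v=vb_0+szw^*.
\]
Then $\tilde s,\tilde v$ satisfy the relations of $\TT(D,b_0+b_2)$ with $\tilde p=p-zz^*$. Moreover $z^*z=b_1$, and $zz^*$ is orthogonal to $\tilde p$ and $D$. Conversely, given such $\tilde s,\tilde v,z$, the elements
\[
s=\tilde s+\tilde vwz^*,\qquad v=\tilde vb_0+z
\]
satisfy the relations of $\TT(D,b_0+b_1)$. The two substitutions are mutually inverse and preserve degrees. Hence $\TT(D,b_0+b_1)$ is the corner of the $2\times2$ matrices over $\TT(D,b_0+b_2)$ given by $\operatorname{diag}(1,b_1)$.
\end{proof}

\begin{theorem}\label{lifting}
Statements {\rm(I)} and {\rm(II)} are equivalent. Statements {\rm(III)} and {\rm(IV)} are both equivalent to the existence of an order isomorphism $M\to M'$.
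\end{theorem}

\begin{proof}
We show by induction on $k$ that every order isomorphism $\phi$ is induced by an equivariant Morita equivalence. Multiplication by $t$ is so induced. This settles $k=1$ and lets us assume $\ell_1=0$. An equivariant Morita equivalence is implemented by an isomorphism after tensoring with $\K$ \cite{MP}. By induction we may therefore identify $D$ with $D'$ so that $\phi$ is the identity on $M_2$.

Put $\beta=(1-t^r)[p_1]$ and $\beta'=(1-t^r)[p_1']$. By \eqref{expand} the operator $1-t^r$ is positive, and both $\beta$ and $\beta'$ are order units for
\[
J=I_{1,0}\cap M_2=I'_{1,0}\cap M_2'.
\]
Since $\phi[p_1]-[p_1']\in J$, there are positive $c,c'\in J$ with $\phi[p_1]+c=[p_1']+c'$. Then
\[
\beta'':=\beta+(1-t^r)c=\beta'+(1-t^r)c'.
\]
By Riesz decomposition $c=\sum c_j$ with $0\leq t^rc_j\leq c_j\leq\beta$. Each use of Lemma \ref{move} only increases the class $\beta$, so we can apply it to the $c_j$ in turn. This gives an equivalence between $\TT(D,\beta)$ and $\TT(D,\beta'')$. The same works for $\beta'$, and the composite induces $\phi$.

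Consequently $A\cong e(A'\otimes\K)e$ for an invariant projection $e$ of class $\phi(1)$. If $\phi(1)=1$, then $e$ is equivalent to $1\otimes\kappa$ in the AF algebra $(A'\otimes\K)^\T$, and (I) follows. In general we can arrange $\ell_1=0$. Then $\phi(1)$ and $1$ both generate $I'_{1,0}$, which is (IV). So $e$ and $1\otimes\kappa$ generate the same ideal of the AF algebra. By \cite{Br} their infinite amplifications are equivalent through an invariant partial isometry, which gives (III). The other implications follow by applying $K_0^\T$.
\end{proof}

\section{Intertwiners}\label{sec:int}

For $h\in S$ and $a\in R$, let $T_h(a)\in R'$ be the coefficient of $x^0$ in $ha$. Equivalently,
\[
T_h(a)(t,\eta)=\frac1r\sum_{\xi\in\mu_r}h(t,\xi,\eta)\,a(t,\xi).
\]
The map $h\mapsto T_h$ identifies $S$ with $\operatorname{Hom}_\Lambda(R,R')$. The substitution $x\mapsto y$ corresponds to $\delta_r=\sum_{j=0}^{r-1}x^{-j}y^j$.

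\begin{definition}
Suppose $r_{ij}=r'_{ij}$ for all $i\leq j$. An \emph{intertwiner} from $\mm$ to $\nn$ is an element $h\in S$ such that
\begin{enumerate}[(H1)]
\item $h_i:=hF_i/G_i$ lies in $S$ for $0\leq i\leq k$;
\item for $i\leq j$, the element $h_{i-1}$ is homogeneous modulo $g_i\cdots g_j$, for the $\Z/r_{ij}$-grading with $\deg t=1$, $\deg x=-1/m_i$, $\deg y=-1/n_i$;
\item $h(1,1,1)=r$.
\end{enumerate}
It is \emph{unital} if $T_h(1)\equiv1\pmod{G_k}$. For $\zeta\in\mu_r$, we say that the point $(\zeta,\zeta^{-1/m_i},\zeta^{-1/n_i})$ is \emph{matched at $i$}.
\end{definition}

\begin{theorem}\label{criterion}
For all $r$ and all $\mm,\nn\in U^k$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\mm\sim\nn$ (respectively $\mm\simeq\nn$);
\item the numbers $r_{ij}$ agree, and there is an intertwiner (respectively a unital intertwiner) from $\mm$ to $\nn$.
\end{enumerate}
The order isomorphisms are exactly the maps induced by intertwiners, and their exponents are given by
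\begin{equation}\label{diagonal}
h_{i-1}(\zeta,\zeta^{-1/m_i},\zeta^{-1/n_i})=r\zeta^{\ell_i},\qquad\zeta\in\mu_r .
\end{equation}
\end{theorem}

\begin{proof}
Since $R$ is free over $\Lambda$, every $\Lambda$-linear map $M\to M'$ is induced by some $T_h$. We have $T_h(F_iR)\subseteq G_iR'$ exactly when $hF_i\in G_iS$. So (H1) says that $T_h$ induces a filtered map. Its action on $M_i/M_{j+1}$ is induced by $T_{h_{i-1}}$. Since $S/(g_i\cdots g_j)$ and $\operatorname{Hom}_\Lambda(R,R'/(g_i\cdots g_j))$ are isomorphic as graded groups, (H2) says that this action is homogeneous.

For $i=j$, homogeneity means that the map on the layer is $c_it^{\ell_i}$ with $c_i\in\Z$. Evaluate $T_{h_{i-1}}(1)$ at $(t,y)=(\zeta,\zeta^{-1/n_i})$. As $h_{i-1}f_i=h_ig_i$, only $\xi=\zeta^{-1/m_i}$ contributes. So the left side of \eqref{diagonal} is $rc_i\zeta^{\ell_i}$. Since $h_{i-1}(1,1,1)=h(1,1,1)$, condition (H3) says that all $c_i=1$. Now apply Proposition \ref{orderiso} and Theorem \ref{lifting}.
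\end{proof}

\begin{lemma}\label{operations}
The relation $\sim$ passes to corresponding segments of the two vectors, and to the reversed vectors. If $r'$ is prime to $r$, then both $\sim$ and $\simeq$ are preserved when all weights are lifted to weights modulo $rr'$ which are $1$ modulo $r'$.
\end{lemma}

\begin{proof}
For a segment starting at $i$, use $h_{i-1}$. For the reversal, use $h_k$ with the roles of $x$ and $y$ exchanged; (H2) follows from $h_jg_i\cdots g_j=h_{i-1}f_i\cdots f_j$. For the lift, split $x=x'x''$ and $y=y'y''$ into factors of order $r$ and $r'$. Then use $h(tx'',x',y')\,\delta_{r'}(x'',y'')$, noting that $x''\delta_{r'}=y''\delta_{r'}$.
\end{proof}

For a set $J$ of positions, put
\[
\tau_{\mm}(J;i,\zeta)=\prod_{l\in J}\bigl(1-\zeta^{1-m_l/m_i}\bigr),
\]
where factors equal to zero are omitted.

\begin{proposition}\label{torsion}
Let $h$ be an intertwiner from $\mm$ to $\nn$, and let $\zeta\in\mu_r$ have order $e$.
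\begin{enumerate}[(i)]
\item For all $i,j$ we have $m_i\equiv m_j\pmod e$ if and only if $n_i\equiv n_j\pmod e$.
\item If $i<j$ and $m_i\equiv m_j\pmod e$, then
\[
\tau_{\mm}([i,j);i,\zeta)=\zeta^{\ell_j-\ell_i}\,\tau_{\nn}([i,j);i,\zeta).
\]
\item Suppose that $h$ is unital, and that in some initial segment of $\mm$ the residue of $m_i$ modulo $e$ occurs more often than any other residue. Then
\[
\tau_{\mm}([1,i);i,\zeta)=\zeta^{\ell_i}\,\tau_{\nn}([1,i);i,\zeta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\zeta,\xi,\eta)$ be matched at $i$. If $m_l\equiv m_i\pmod e$, then $f_l(t,\xi)=1-t/\zeta$. Otherwise $f_l(\zeta,\xi)=1-\zeta^{1-m_l/m_i}\neq0$. The same holds for $g_l$ and $\nn$.

Let $a_j$ be the order of $F_j(t,\xi)/G_j(t,\eta)$ at $\zeta$. By \eqref{diagonal}, the order of $h_j(t,\xi,\eta)$ at $\zeta$ is $a_j-a_{i-1}$, so $a_j\geq a_{i-1}$ for all $j$. An intertwiner from $\nn$ to $\mm$ gives the opposite inequality. Thus $a_j=a_0=0$ for all $j$, which is (i). Comparing \eqref{diagonal} at $i$ and at $j$ gives (ii).

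In (iii), let $j$ be the length of the segment. For $\xi'\neq\xi$, the order of $F_j(t,\xi')$ at $\zeta$ is smaller than that of $G_j(t,\eta)$. Hence $h(\zeta,\xi',\eta)=0$ by (H1). Unitality now gives $h(\zeta,\xi,\eta)=r$, and we compare this with \eqref{diagonal}.
\end{proof}

Let $C$ be the maximum of $ap^{a-1}(p-1)$ over the prime powers $p^a$ which exactly divide $r$.

\begin{lemma}\label{zeros}
Let $h$ be an intertwiner, let $p^a$ exactly divide $r$, and let $(\zeta,\xi,\eta)$ be a matched point with $\zeta\in\mu_{p^a}$. Then each $h_j(t,\xi,\eta)$ has at most $C$ zeros in $\mu_{p^a}$, counted with multiplicity.
\end{lemma}

\begin{proof}
Each $f_l(t,\xi)$ and $g_l(t,\eta)$ has one zero in $\mu_{p^a}$, so the number does not depend on $j$. Take $j=i-1$, where the point is matched at $i$. Each zero $\zeta'$ splits off a factor $t-\zeta'$ over $\Z[\mu_{p^a}]$. The value of this factor at $\zeta$ lies in the prime ideal above $p$. By \eqref{diagonal}, the total valuation at that prime is $ap^{a-1}(p-1)$.
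\end{proof}

\begin{theorem}\label{rigid}
If $\mm$ has $C+1$ equal consecutive entries, then each of {\rm(I)--(IV)} holds if and only if $\nn=\alpha\mm$ for some $\alpha\in U$. Consequently, for either of $\sim$ and $\simeq$, the number $N_k$ of classes in dimension $2k-1$ satisfies
\[
1-\bigl(1-|U|^{-C}\bigr)^{\lfloor k/(C+1)\rfloor}\leq\frac{N_k}{|U|^{k-1}}\leq1\qquad(k>C).
\]
\end{theorem}

\begin{proof}
Let $m_j=\dots=m_{j+C}$ and $\mm\sim\nn$. By Proposition \ref{torsion}(i) we have $h_{j+C}=h_{j-1}(f_j/g_j)^{C+1}$. Take any $i$, and a point matched at $i$ with $\zeta$ of order $p^a$. Lemma \ref{zeros} forces $f_j(t,\xi)=g_j(t,\eta)$, that is, $m_j/m_i\equiv n_j/n_i\pmod{p^a}$. This holds for all $i$ and all $p\mid r$, so the vectors are proportional. For the count, cut $\mm$ into blocks of length $C+1$. Each block is constant with probability $|U|^{-C}$.
\end{proof}

\section{Dimension 7}\label{sec:7}

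The invariant of Proposition \ref{torsion}(iii) was obtained using the unit. We now show that it is lost under stabilisation.

\begin{theorem}\label{dim7}
If $r$ is divisible by the square of an odd prime, there are $\mm,\nn\in U^4$ which satisfy {\rm(III)} and {\rm(IV)} but neither {\rm(I)} nor {\rm(II)}. For $r=9$ one can take
\[
\mm=(2,1,8,1),\qquad\nn=(5,1,8,1).
\]
\end{theorem}

\begin{proof}
First let $r=p^a$ with $p$ odd and $a\geq2$. Put $v=r/p-1$, $v'=2r/p-1$ and
\[
\mm=(v,1,-1,1),\qquad\nn=(v',1,-1,1).
\]
Let $\zeta$ be a primitive $r$th root of unity. If $\mm\simeq\nn$, then Proposition \ref{torsion}(iii) with $i=2$ gives $|1-\zeta^{1-v}|=|1-\zeta^{1-v'}|$. So $1-v\equiv\pm(1-v')\pmod r$. This is impossible, since $1-v$ and $1-v'$ are distinct modulo $r$ and both are $2$ modulo $p$.

We now construct an order isomorphism. Here $r_{ij}=1$ for $i<j$, so any filtered map which is the identity on the layers will do. Write
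\[
f_\pm=1-tx^{\pm1},\qquad q_w=\sum_{j=0}^{r-1}(tx^w)^j,\qquad N=R/(f_+^2f_-).
\]
The $\Lambda$-module $M$ is obtained from $M_2=N$ by adding a generator $P$ with the relation $(1-t^r)P=q_v$. Similarly $M'$ is obtained by adding $P'$ with $(1-t^r)P'=q_{v'}$. Put
\[
\nu=\sum_{j=0}^{r-1}t^j,\qquad\Theta=\sum_{j=0}^{r-1}t^{jr/p}.
\]
Then $\Theta$ is $0$ at the primitive elements of $\mu_r$ and $r$ at the others. The number
\[
\frac1{1-\zeta^2}\left(\frac1{1-\zeta^{1-v}}-\frac1{1-\zeta^{1-v'}}\right)
\]
is a unit times $(1-\zeta^{r/p})/(1-\zeta)^3$. It lies in $\Z[\zeta]$ because $r/p\geq3$. Write it as $c(\zeta)$ with $c\in\Lambda$. We claim that in $N$
\begin{equation}\label{qdiff}
q_v-q_{v'}=c\,(r-\Theta)f_+f_- .
\end{equation}
Substitute $x=\xi$. If $\xi$ is not primitive, then $q_v=q_{v'}$ and $f_+$ divides $r-\Theta$, so both sides vanish. If $\xi$ is primitive, then both sides are divisible by $f_+f_-$. After division by $f_+$ they agree at $t=\xi^{-1}$, by the choice of $c$ and Galois conjugation. This proves \eqref{qdiff}.

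The bottom layer $f_+f_-N$ is $\Lambda/(t^r-1)$, with $x$ acting as $t^{-1}$. Define a $\Lambda$-linear map $\varepsilon:N\to f_+f_-N$ by
\[
\varepsilon(z)=c\,\bigl(z(t,t)-z(t,t^{-1})\bigr)f_+f_- .
\]
It is well defined and vanishes on the bottom layer, so $\id+\varepsilon$ is the identity on every layer. In $N$ we have
\[
\varepsilon(q_v)=c(\Theta-\nu)f_+f_-,\qquad(1-t^r)f_-=rf_+f_-,\qquad(1-t^r)f_+=\nu f_+f_- .
\]
Together with \eqref{qdiff} this gives
\[
(\id+\varepsilon)(q_v)=q_{v'}+(1-t^r)\,c\,(f_--f_+).
\]
So $\id+\varepsilon$ extends to $M$ by $P\mapsto P'+c(f_--f_+)$, and $\mm\sim\nn$.

For general $r$, lift this pair by Lemma \ref{operations}. The obstruction at a root of unity of order $p^a$ is unchanged.
\end{proof}

\section{All dimensions, $r$ a prime power}\label{sec:pp}

In this section $r$ is a power of a prime $p$. We record the exponents in the alphabet, and so consider words $\omega=((m_i,n_i,\ell_i))_{i\leq k}$ over $U\times U\times\Z/r$. We only consider words satisfying the conclusion of Proposition \ref{torsion}(i) for all $e\mid r$. This condition depends only on the set of letters which occur, so it is regular.

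For $\chi=(\xi,\eta)\in\mu_r^2$ write
\[
h^\chi=h(t,\xi,\eta),\qquad u_i^\chi=F_i(t,\xi)/G_i(t,\eta).
\]
The \emph{height} of $\chi$ in $\omega$ is the largest number of poles of any $u_i^\chi$, counted with multiplicity. An element $h\in S$ is an intertwiner with exponents $\ell_i$ exactly when $h(1,1,1)=r$ and
\begin{gather}
\ord_\zeta\bigl(u_i^\chi h^\chi\bigr)\geq0,\label{conda}\\
\ord_\zeta\Bigl((u_{i-1}^{\chi'}h^{\chi'})(\theta t)-\theta^{\ell_i}(u_{i-1}^\chi h^\chi)(t)\Bigr)\geq\#\{l\in[i,j]:\zeta\eta^{n_l}=1\}\label{condb}
\end{gather}
for all $\zeta\in\mu_r$, all $\chi$, all $i\leq j$ and all $\theta\in\mu_{r_{ij}}$. Here $\chi'=(\theta^{-1/m_i}\xi,\theta^{-1/n_i}\eta)$. We keep \eqref{condb} only when its right side is positive, since otherwise it follows from \eqref{conda}. Call this system $\Sys(\omega)$, and let $\LL$ be the set of words for which it has a solution.

For $D\subseteq\mu_r^2$, let $\Sys_D(\omega)$ be obtained by adding the equations $h^\chi=0$ for $\chi\in D$, and deleting the corresponding terms from \eqref{conda} and \eqref{condb}. Let $\LL(D,B)$ be the set of words in which all $\chi\notin D$ have height at most $B$, and for which $\Sys_D(\omega)$ has a solution. Clearly $\LL(D,B)\subseteq\LL$.

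\begin{lemma}\label{bounded}
Each $\LL(D,B)$ is regular.
\end{lemma}

\begin{proof}
The functions $u_i^\chi$ have equally many zeros and poles, all in $\mu_r$, and they take the value $1$ at $0$. Only finitely many such functions have at most $B$ poles. So a finite automaton can keep track of $u_i^\chi$ for all $\chi\notin D$, and reject if the bound is exceeded.

For the surviving words, only finitely many expressions in the unknown $h$ occur as left sides in $\Sys_D(\omega)$. Indeed, such an expression is determined by $\zeta,\chi,\chi',\theta,\theta^{\ell_i}$ and at most two of these functions. Call these expressions \emph{tests}. For a test $X$, let $e_\omega(X)$ be the largest right side with which $X$ occurs, or $-\infty$ if it does not occur.

Solvability of $\Sys_D(\omega)$ depends only on the vector $e_\omega$, and it passes to smaller vectors. By Dickson's lemma, unsolvability is a finite disjunction of finite conjunctions of conditions $e_\omega(X)\geq e$. Each such condition is recognised by a nondeterministic finite automaton. For \eqref{condb} it guesses $i$ and the other parameters, and checks that they produce $X$. It then counts up to $e$ positions $l\geq i$ with $\zeta\eta^{n_l}=1$, checking along the way that the weights stay congruent to $m_i$ modulo the order of $\theta$. For \eqref{conda} it only needs to guess $i$.
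\end{proof}

The main step is that components of large height are never needed.

\begin{proposition}\label{compact}
There is a number $B$ such that $\LL=\bigcup_D\LL(D,B)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are words $\omega_\nu\in\LL$ with $\omega_\nu\notin\LL(D,\nu)$ for all $D$. Choose solutions $H_\nu\in S$ of $\Sys(\omega_\nu)$. After passing to a subsequence we may assume the following.
\begin{itemize}
\item For some $D$ and $B$, the heights of all $\chi\in D$ tend to infinity, and all other heights are at most $B$.
\item The vectors $e_{\omega_\nu}$, formed with respect to $D$ and $B$, are nondecreasing.
\item The $H_\nu$ converge to an element $H$ of the compact ring
\[
\widehat S=\Z_p[[t-1]][x,y]/(x^r-1,y^r-1).
\]
\end{itemize}
Fix $\nu_0\geq B$ so large that in $\omega=\omega_{\nu_0}$ all $\chi\in D$ have height greater than $C$. Let $k$ be the length of $\omega$, and put $\Delta=(t^r-1)^{B+k}$. We will solve $\Sys_D(\omega)$ by a polynomial of $t$-degree less than $\deg\Delta$. This contradicts the choice of $\omega$.

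\smallskip
\noindent\underline{$1^\circ$: a solution over $\Z_{(p)}$.}
Let $\Omega=\Z_p[\mu_r][[t-1]]$, with maximal ideal $\mathfrak m$. Since $r$ is a power of $p$, every $t-\zeta$ with $\zeta\in\mu_r$ lies in $\mathfrak m$, and $t\mapsto\theta t$ is a continuous automorphism of $\Omega$.

By \eqref{conda}, the number of zeros of $H_\nu^\chi$ in $\mu_r$ is at least the height of $\chi$ in $\omega_\nu$. Each Laurent polynomial $u_i^\chi H_\nu^\chi$ has the same number of such zeros. For $\chi\in D$ these polynomials therefore tend to $0$ in $\Omega$, uniformly in $i$. In particular $H^\chi=0$.

Consider a condition of $\Sys_D(\omega)$ at $\zeta$ with right side $e$. For each $\nu\geq\nu_0$, some condition of $\Sys(\omega_\nu)$ yields the same test and has right side at least $e$. Multiply the expression in it by $(t^r-1)^B$. The result lies in the closed ideal $(t-\zeta)^{e+B}\Omega$. The terms belonging to $D$ tend to zero, and the other terms now have fixed coefficients in $\Omega$. Hence the corresponding expression in $H$ lies in this ideal too.

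Since $e\leq k$, the same is true of the remainder of $H$ under Weierstrass division by $\Delta$. By uniqueness of the remainder, its components in $D$ vanish. Its value at $(1,1,1)$ is $r$. So it solves $\Sys_D(\omega)$ over $\Z_p$.

For polynomials of this bounded degree, $\Sys_D(\omega)$ is a finite linear system with coefficients in $\Q(\mu_r)$. A $\Q$-basis of $\Q(\mu_r)$ is also a $\Q_p$-basis of $\Q_p(\mu_r)$. Expanding in such a basis gives a rational system with a solution over $\Z_p$. By the Smith normal form it has a solution over $\Z_{(p)}$.

\smallskip
\noindent\underline{$2^\circ$: a solution over $\Z[1/p]$.}
The matched points of $\omega$ form a Galois invariant subset of $\mu_r^3$. Its indicator function is an idempotent of $S[1/p]/(t^r-1)$, which lifts to an idempotent $\iota$ of $S[1/p]/(\Delta)$. Let $h$ be the representative of $\iota H_{\nu_0}$ of degree less than $\deg\Delta$. To order $B+k$, it agrees with $H_{\nu_0}$ at the matched points and vanishes at the other points of $\mu_r^3$.

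By Lemma \ref{zeros}, no matched point lies over $D$. Hence $h^\chi=0$ for $\chi\in D$. The conditions \eqref{conda} and $h(1,1,1)=r$ clearly hold.

A condition \eqref{condb} compares the points $(\zeta,\chi)$ and $(\theta\zeta,\chi')$, where $\zeta\eta^{n_l}=1$ for some $l\in[i,j]$. By our standing assumption on $\omega$, the first point is matched exactly when also $\zeta\xi^{m_l}=1$. The monomials $ty^{n_l}$ and $tx^{m_l}$ take the same values at the two points, because $\theta\in\mu_{r_{ij}}$. So either both points are matched or neither is. In both cases $h$ satisfies \eqref{condb}.

\smallskip
The two solutions have coprime denominators, so a suitable affine combination of them is integral.
\end{proof}

\begin{theorem}\label{regular}
Let $r$ be a prime power. There is a finite automaton over $U\times U$ such that, for all $k$ and all $\mm,\nn\in U^k$, the following are equivalent:
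\begin{enumerate}[(i)]
\item $(A(r;\mm)\otimes\KK,\gamma\otimes\id)\cong(A(r;\nn)\otimes\KK,\gamma\otimes\id)$;
\item $\DQ(r;\mm)\cong\DQ(r;\nn)$;
\item the automaton accepts $(m_1,n_1)\cdots(m_k,n_k)$.
\end{enumerate}
The numbers of classes in the dimensions $2k-1$ have a rational generating function.
\end{theorem}

\begin{proof}
By Lemma \ref{bounded} and Proposition \ref{compact}, $\LL$ is regular. So is its image under the homomorphism which forgets the $\ell_i$. By Theorems \ref{lifting} and \ref{criterion}, this image is the set of pairs satisfying (i) or (ii).

The lexicographic order on words of equal length is a regular relation. So the vectors which are not equivalent to a smaller one form a regular language. It contains one vector from each class, and regular languages have rational generating functions.
\end{proof}

\section{All dimensions, $r=8$}

Call $\{1,5\}$ and $\{3,7\}$ the two \emph{classes} of $U=(\Z/8)^\times$. Let $w\mapsto w^*$ be the automorphism of $U$ which exchanges $3$ and $7$. By Proposition \ref{torsion}(i), $\mm\sim\nn$ implies that $\nn$ is obtained from $\mm$ by one of the eight permutations of $U$ which respect the partition into classes. So $\nn$ is a multiple of $\mm$ or of $\mm^*$. If $\mm$ lies in one class, then $\mm^*$ is itself a multiple of $\mm$.

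\begin{definition}
A vector is \emph{paired} if it is a segment of a concatenation of two-letter blocks which are alternately orderings of $\{3,7\}$ and of $\{1,5\}$. It is \emph{cyclic} if it is a segment of $1,3,5,7,1,3,5,7,\dots$ or of $1,7,5,3,1,7,5,3,\dots$.
\end{definition}

\subsection{Sufficiency}

\begin{proposition}\label{eightsuff}
If $\mm$ is paired or cyclic, then $\mm\simeq\mm^*$.
\end{proposition}

\begin{proof}
Let $\mm$ be paired. After rescaling, its first letter is $3$ or $7$. Complete its first and last blocks, and put
\[
h=\delta_8-\kappa\,(1-t^2x^2),\qquad\kappa=x^{-3}y^3(1-x^4)(1-y^4).
\]
When $x^4=-1$, the blocks $\{3,7\}$ and $\{1,5\}$ contribute the factors $1+t^2x^2$ and $1-t^2x^2$, whose product is $1+t^4$. Hence $h_i=h$ before each block $\{3,7\}$, and $h_i=\delta_8-\kappa(1-t^2y^2)$ before each block $\{1,5\}$.

On a block $\{1,5\}$ the induced map is therefore the substitution $x\mapsto y$. On a block $\{3,7\}$ it is induced by $T_h$, and
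\[
T_h(1)=1,\qquad T_h(1-tx^3)=1-ty^7,\qquad T_h(1-tx^7)=1-ty^3.
\]
The module of a block is generated over $\Lambda$ by $1$ and its first factor. So the map is filtered, is the identity on the layers, and is homogeneous on each block. Every interval not contained in a block has $r_{ij}=2$, and $h$ is even. Thus we have an order isomorphism. The displayed formulas show that it preserves the unit, whether $\mm$ starts at the first or at the second letter of its block.

In the cyclic case we may assume $\mm=(1,3,5,7,\dots)$. Identify $y$ with $x$, and put $\bar R=R/(1+x^4)$. This is a free $\Lambda$-module in which $F_4=G_4=1+t^4$. Moreover $F_0,\dots,F_3$ is a basis of $\bar R/(1+t^4)$ over $\Lambda/(1+t^4)$, and $G_i-F_i\in(1-x^4)R$. Hence there is an even $\Lambda$-linear map $\psi:\bar R\to(1-x^4)R$ with
\[
\psi(1)=0,\qquad\psi(F_i)\equiv G_i-F_i\pmod{1+t^4}\quad(i\leq3).
\]
The map $a\mapsto a+\psi(\bar a)$ of $R$ induces the identity modulo $1-x^4$. On $\bar R$ it sends $F_i$ to $G_i$ modulo $1+t^4$ for $i\leq3$. So on both quotients it is filtered and is the identity on the layers. The same then holds on $R$. It is even and fixes $1$, as required.
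\end{proof}

\subsection{Necessity}

\begin{lemma}\label{forbidden}
If $W$ is $(1,1)$, $(1,5,1)$ or $(5,1,1)$, then $(3,W)\not\sim(7,W)$.
\end{lemma}

\begin{proof}
Put $u=tx$ and $z=x^4$. The weights $1$ and $5$ give the factors $1-u$ and $1-uz$. Let $N$ be the module of $W$, and let $f$ be its first factor. Suppose there is an order isomorphism, normalised so that $\ell_2=0$. Then $\ell_1$ is even. The restriction $\psi:N\to N$ preserves the $\Z/4$-grading $N=\bigoplus_{j=0}^3x^jN_0$, where $N_0$ is the subring generated by $u^{\pm1}$ and $z$.

On $N$ the operator $u^2$ is unipotent, so it is a rational polynomial in $u^8=t^8$. Hence $\psi$ commutes with $u^2$, and so with $x^2$ and $z$. It commutes with $u$ modulo $1-z$, where $u$ is unipotent. It also does so modulo $f$, where $u$ is $1$ or $z$. Since $N/fN$ is free over $\Z[z]/(z^2-1)$, we get
\[
\psi(u)-u\psi(1)\in(1-z)N\cap fN=(1-z)fN.
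\]

Put $w=(1+u^4)(1+u^2z)$. In the notation of Section \ref{sec:7},
\[
q_3=w(1+ux^2),\qquad q_7=w(1+uzx^2),\qquad1-t^8=w(1-u^2z),
\]
and $\psi(q_3)\equiv t^{\ell_1}q_7$ modulo $1-t^8$. By considering $z=1$ and $z=-1$ separately, one sees that the annihilator of $w$ in $N$ is $(1-z)(1-u)N$.

The ideal $I=(1-u^2z,(1-u)^2)$ contains $(1-z)(1-u)$ and $(1-z)f$, and $t^2\equiv x^2$ modulo $I$. Cancelling $w$, we obtain
\[
\psi(1)(1+ux^2)\equiv x^{\ell_1}(1+uzx^2)\pmod I.
\]
Compare the components in $N_0$ and $x^2N_0$. If $\ell_1\equiv0\pmod4$ we find $z\equiv1$, and if $\ell_1\equiv2\pmod4$ we find $u^2\equiv1$. But the degree zero part of $N/I$ is $\Z[\epsilon]/(\epsilon^2,4\epsilon)$ with $u=1+\epsilon$, and there $z=u^2=1+2\epsilon\neq1$.
\end{proof}

\begin{theorem}\label{eight}
For $r=8$ and all $k$, each of {\rm(I)--(IV)} is equivalent to the following: either $\nn$ is a multiple of $\mm$, or $\mm$ is paired or cyclic and $\nn$ is a multiple of $\mm^*$.
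\end{theorem}

\begin{proof}
By Proposition \ref{eightsuff}, it remains to show that $\mm$ is paired or cyclic if it meets both classes and $\mm\sim\mm^*$. Cut $\mm$ into maximal runs of letters from one class. Suppose that a run contains a repeated letter. Read the run away from a neighbouring letter of the other class. After rescaling it begins with one of the words $W$ of Lemma \ref{forbidden}, which is impossible by Lemma \ref{operations}. So every run consists of one letter or of two distinct letters.

Next let $m_i=m_j$ with $i<j$. Proposition \ref{torsion}(ii) for $\zeta$ of order $4$ gives $\ell_i\equiv\ell_j\pmod4$. So for $\zeta$ of order $8$, the quotient of the two torsions is $\pm1$. A letter in the class of $m_i$ contributes $1$ to this quotient. A letter in the other class contributes $(1-\zeta^{\pm2})/(1-\zeta^{\mp2})$, a primitive fourth root of unity. Hence an even number of letters of the other class lie between $i$ and $j$.

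Thus the two neighbours of an interior run of length one have no letter in common, and so they have length one too. If such a run exists, then all runs have length one and $\mm$ is cyclic. Otherwise $\mm$ is paired.
\end{proof}

\begin{remark}
In the notation of \cite[Section 7]{EZ}, a window $(m_i,\dots,m_{i+3})$ has type \texttt 1 if $m_i=m_{i+3}$, and type \texttt 0 otherwise. The patterns which occur are thus exactly those in which all \texttt 1's have positions of the same parity. This is \cite[Conjecture 7.5]{EZ} with one correction. The expression given there omits the patterns, such as \texttt{101}, which end in \texttt 1 and contain another \texttt 1.
\end{remark}

\section{All dimensions, $r$ with two prime factors}\label{sec:two}

We construct isomorphic pairs along which the quotient of the torsions wanders arbitrarily far before it returns to $1$. The first lemma provides the correction term needed to interchange two adjacent weights.

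\begin{lemma}\label{swap}
Let $p$ be a prime, and let $H$ be a subgroup of $\F_p^\times$ containing distinct elements $b,c$. There is an element $e_H\in\Lambda[x,y]/(x^p-1,y^p-1)$ with the following properties, where $\zeta\in\mu_p\setminus\{1\}$ and $\xi_w=\zeta^{-1/w}$.
\begin{enumerate}[(i)]
\item $e_H(t,\xi,\eta)=0$ unless $\xi\neq1$ and $\eta=\xi^w$ for some $w\in H$.
\item $e_H$ is divisible by $\prod_{w\in H\setminus\{b,c\}}(1-tx^w)$.
\item $e_H(\zeta,\xi_b,\eta)=-e_H(\zeta,\xi_c,\eta)$ for all $\eta$.
\item $e_H(\zeta,\xi_c,\eta)=p\zeta(\eta^b-\eta^c)/(1-\zeta^{1-b/c})$ for $\eta\in\{\xi_b,\xi_c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Galois conjugation it is enough to treat one $\zeta$. Put $\pi=1-\zeta$ and
\[
\alpha=(1-x)\prod_{w\in H\setminus\{b,c\}}(1-tx^w),\qquad\beta=\prod_{w\in\F_p^\times\setminus H}(y-x^w).
\]
Then $\beta(\xi_b,y)=\beta(\xi_c,y)$. For $v\in\{b,c\}$ we have $\alpha(\zeta,\xi_v)=\alpha_v\pi^{|H|-1}$ and $\beta(\xi_c,\xi_v)=\beta_v\pi^{p-1-|H|}$, with units $\alpha_v,\beta_v\in\Z[\zeta]$. Using $1-\zeta^a\equiv a\pi\pmod{\pi^2}$ and $\prod_{w\in H\setminus\{1\}}(1-w)=|H|$, we find
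\[
\alpha_b\equiv-\alpha_c\equiv\frac{|H|}{c-b},\qquad\beta_b\equiv\beta_c\equiv\prod_{w\in\F_p^\times\setminus H}(1-w)\pmod\pi .
\]
Since $\xi_b-\xi_c$ is a unit times $\pi$, any two elements of $\Z[\zeta]$ which are congruent modulo $\pi$ are the values of an integer polynomial at $(\zeta,\xi_b)$ and $(\zeta,\xi_c)$. So there are $\kappa(t,x)$ and $\kappa'(t,y)$ with
\[
\kappa(\zeta,\xi_b)=-\frac1{\alpha_b},\qquad\kappa(\zeta,\xi_c)=\frac1{\alpha_c},\qquad\kappa'(\zeta,\xi_v)=\frac p{\beta_v\pi^{p-2}(1-\zeta^{1-b/c})}.
\]
Take $e_H=t(y^b-y^c)\kappa\kappa'\alpha\beta$.
\end{proof}

Now let $r=ps$, where $p\geq61$ is a prime with $p\equiv1\pmod3$, and $s\geq5$ is another prime. Write weights as pairs $(w,g)\in\F_p^\times\times\F_s^\times$, and call $g$ the \emph{row} of the weight. Split roots of unity as $\zeta=\zeta'\zeta''$ with $\zeta'\in\mu_p$ and $\zeta''\in\mu_s$, and split $x$ and $y$ in the same way.

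Let $\lambda\in\F_p^\times$ have order $3$, and put $K=\{1,\lambda,\lambda^2\}$, $b=1$ and $c=\lambda$. Fix an ordering of $\F_p^\times$ which starts with $b,c$, and in which $\lambda^2$ is neither third nor last. For $g\in\{1,2\}$ and $X\subseteq\F_p^\times\setminus K$, the \emph{period} $\Pi(g,X)$ is the lift of this ordering which has $K$ in row $g$, $X$ in row $3$, and $X^c:=\F_p^\times\setminus(K\cup X)$ in row $-1$. If $\mm$ is a concatenation of periods, let $\mm^\sharp$ be obtained by interchanging the first two letters of every period.

For a period $\Pi$ built from $X$, for $g\in\{1,2\}$ and for $\zeta'\neq1$, put
\begin{equation}\label{holonomy}
\tau_g(\Pi,\zeta)=\frac{\prod_{m\in\Pi}(1-\zeta^{1-m/(b,g)})}{\prod_{m\in\Pi}(1-\zeta^{1-m/(c,g)})}
=\prod_{w\in\F_p^\times\setminus K}\left(\frac{1-\zeta^{(1-w,\,1-3/g)}}{1-\zeta^{(1-w,\,1+1/g)}}\right)^{\sigma_X(w)} .
\end{equation}
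Here zero factors are omitted, and $\sigma_X(w)=1_X(w)-1_X(\lambda w)$. The second expression follows by substituting $\lambda w$ for $w$ in the denominator of the first.

\begin{proposition}\label{periods}
Let $\mm=\Pi_1\cdots\Pi_N$. Suppose that for each $j$, with $g$ the row of $K$ in $\Pi_j$, we have $\prod_{i<j}\tau_g(\Pi_i,\zeta)=1$ whenever $\zeta'\neq1$. Then $\mm\simeq\mm^\sharp$.
\end{proposition}

\begin{proof}
Put $\nn=\mm^\sharp$. We look for $e\in S$ with the following properties. The first two are required for every period; we suppose that it occupies the positions $i+1,\dots,j$ and has $K$ in row $g$.
\begin{enumerate}[(E1)]
\item $G_j$ divides $eF_{i+2}$.
\item Let $\zeta'\neq1$, $\xi_v=\zeta^{-1/(v,g)}$ and $\eta\in\{\xi_b,\xi_c\}$. Then $e_i=eF_i/G_i$ satisfies
\[
e_i(\zeta,\xi_c,\eta)=-e_i(\zeta,\xi_b,\eta)=r\zeta'\,\frac{(\eta')^b-(\eta')^c}{1-(\zeta')^{1-b/c}} .
\]
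\item $T_e(1)$ vanishes at the zeros of $G_k$, and $(t^r-1)^k$ divides $e(t,\xi,\eta)$ when $\eta'=1$.
\end{enumerate}
These conditions are affine, and they depend only on $e$ modulo $(t^r-1)^k$. It is therefore enough to solve them over $\Z[1/s]$ and over $\Z[1/p]$. Both solutions will be multiples of $\delta_s(x'',y'')$, so only points with $\xi''=\eta''$ matter. By the hypothesis, $F_i/G_i$ has the value $1$ at the points in (E2). So we may replace $e_i$ by $e$ there.

\smallskip
\noindent\underline{$1^\circ$: over $\Z[1/s]$.}
By the Chinese remainder theorem we can prescribe $e$ separately at $x''=1$ and, for primitive $x''$, modulo each $((t(x'')^g)^p-1)^k$ with $g\in\F_s$. At $x''=1$ take $\delta_se_{\F_p^\times}(t,x',y')$. For $g\in\{1,2\}$ take $\delta_se_K(t(x'')^g,x',y')$. For the other $g$ take $0$.

At $x''=1$, the factors $f_l$ form successive copies of $H=\F_p^\times$. On the piece indexed by $g\in\{1,2\}$ only the factors in row $g$ can vanish, and they form successive copies of $H=K$. In both cases every copy starts with $b,c$. Hence (E1) follows from Lemma \ref{swap}(i) and (ii), (E2) from (iii) and (iv), and (E3) from (i)--(iii).

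\smallskip
\noindent\underline{$2^\circ$: over $\Z[1/p]$.}
Let $\iota\in S[1/p]/(t^r-1)^k$ be the idempotent of the set of points with $\zeta'\neq1$ and $\xi',\eta'\in\{(\zeta')^{-1/b},(\zeta')^{-1/c}\}$. Take $e=\iota\,\delta_s\,e_{\F_p^\times}(t^\nu,x',y')$, where $\nu\equiv1\pmod p$ and $s\mid\nu$. At the points of this set, only the factors from the first two letters of a period can vanish. These two letters lie in one row, so $F_{i+2}$ and $G_j$ have the same order there. This gives (E1). Conditions (E2) and (E3) follow from Lemma \ref{swap}(iii) and (iv).

\smallskip
Now put $h=\delta_r+e$. Unless $l$ is the first position of a period, we have $\delta_rF_l/G_l=\delta_r$. So by (E1), $T_h$ respects the filtration at those $l$, and it induces the substitution $x\mapsto y$ on the positions $i+3,\dots,j$ of each period.

On the positions $i+1,i+2$ the induced map sends $1\mapsto1$ and $f_{i+1}\mapsto g_{i+1}$. Indeed, for $\eta'=1$ it is the substitution, by (E3). For $\eta'\neq1$ the zeros of $g_{i+1}g_{i+2}$ are simple, only $\xi_b$ and $\xi_c$ contribute to $T_{e_i}$ there, and the claim is (E2).

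So $T_h$ induces a filtered map $\phi$ which is the identity on the layers. Consecutive letters are distinct modulo $p$. Hence the grading of an interval of length at least two is trivial unless the interval lies in one row. By the choice of ordering, such an interval is either the first pair of a period or lies in the rest of a period. In both cases $\phi$ is homogeneous on it. Thus $\phi$ is an order isomorphism.

By (E3), $\phi(1)-1$ is nilpotent in $M'$ and vanishes where $y'=1$. The layers, and the modules of the one-row intervals, are reduced away from $y'=1$. So multiplication by $\phi(1)^{-1}$ is the identity on all of them, and it is an order automorphism. Composing $\phi$ with it gives (II).
\end{proof}

\begin{lemma}\label{hexagon}
There is a set $X\subseteq\F_p^\times\setminus K$ with $\sigma_X\neq0$ and $\sigma_X(w)=\sigma_X(2-w)$ for all $w\in\F_p$.
\end{lemma}

\begin{proof}
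The map $w\mapsto\lambda(2-w)$ has order $6$ and a fixed point $w_*\neq0$. Consider an orbit $w_j=w_*+(-\lambda)^jz$, $j\in\Z/6$. We require $z\neq0$, $w_j\notin K\cup\{0\}$, and $w_i\neq\lambda w_j$ for $i\neq j$. This excludes at most $1+24+30<p$ values of $z$. For any other $z$, the cosets $Kw_j$ are distinct and different from $K$.

Let $X$ consist of $w_j$ for even $j$, and of $Kw_j\setminus\{w_j\}$ for odd $j$. Since $w_j/\lambda=2-w_{j-1}$, we get
\[
\sigma_X=\sum_j(-1)^j\bigl(1_{\{w_j\}}-1_{\{w_j/\lambda\}}\bigr)=\sum_j(-1)^j\bigl(1_{\{w_j\}}+1_{\{2-w_j\}}\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{nonregular}
Suppose that $r$ is exactly divisible by distinct primes $p\geq61$ and $s\geq5$, with $p\equiv1\pmod3$. Then
\begin{enumerate}[(i)]
\item neither the pairs with $\mm\simeq\nn$ nor the pairs with $\mm\sim\nn$ form a regular language;
\item there is a pair with $\mm\sim\nn$ and $\mm\not\simeq\nn$.
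\end{enumerate}
The integers $r$ satisfying the hypothesis have natural density one.
\end{theorem}

\begin{proof}
We may assume $r=ps$. The isomorphisms below lift by Lemma \ref{operations}, and the obstructions are unchanged by the lift.

(i) Take $X$ as in Lemma \ref{hexagon}, and put
\[
\mm_{ij}=\Pi(2,\emptyset)\,\Pi(1,X)^i\,\Pi(1,X^c)^j\,\Pi(2,\emptyset).
\]
We show that $\mm_{ii}\simeq\mm_{ii}^\sharp$, and that $\mm_{ij}\not\sim\mm_{ij}^\sharp$ for $i\neq j$. This proves (i), since the language $\{\mathtt a^i\mathtt b^i:i\geq0\}$ is not regular.

Take $g=1$ in \eqref{holonomy}. The factors for $w$ and $2-w$ have the product $(\zeta'')^{-4\sigma_X(w)}$. Since $\sum\sigma_X=0$, we get $\tau_1=1$ for all the periods used. Since $\sigma_{X^c}=-\sigma_X$, the product of $\tau_2$ over all periods before the last one is $\tau_2(\Pi(1,X),\zeta)^{i-j}$. So Proposition \ref{periods} applies when $i=j$.

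Suppose that $i\neq j$ and $\mm_{ij}\sim\mm_{ij}^\sharp$. Apply Proposition \ref{torsion}(ii) to the first letters of the first and last periods. It shows that for primitive $\zeta$ the number
\[
\prod_{u\in U}(1-\zeta^u)^{a_u}:=\prod_{w\in\F_p^\times\setminus K}\left(\frac{1-\zeta^{(1-w,\,-1/2)}}{1-\zeta^{(1-w,\,3/2)}}\right)^{\sigma_X(w)}
\]
has modulus $1$. For $\zeta$ of order $p$ or $s$ the product equals $1$. Franz's lemma therefore gives $a_u+a_{-u}=0$ for all $u$. But for $u=(1-w,-1/2)$ we have $a_u=\sigma_X(w)$ and $a_{-u}=0$. This contradicts $\sigma_X\neq0$.

(ii) Proposition \ref{periods} applies to $\Pi(1,\emptyset)\Pi(2,\emptyset^c)\Pi(2,\emptyset)$, since $\sigma$ vanishes for all three periods. Delete the first two letters from this vector and from its partner. By Lemma \ref{operations} we obtain a pair $\mm\sim\nn$.

Up to and including the first letter of the third period, the weight $(1,2)$ occurs twice in $\mm$, and every other weight occurs at most once. So Proposition \ref{torsion}(iii) would apply to its first occurrence if $\mm\simeq\nn$. The complete first period contributes $1$ to the quotient of the two torsions. Removing its first two letters changes the quotient to
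\[
\frac{1-\zeta^{(1-\lambda^2,\,1/2)}}{1-\zeta^{(1-\lambda,\,1/2)}} .
\]
For primitive $\zeta$ this does not have modulus $1$. Hence $\mm\not\simeq\nn$.

Finally, $\sum1/p$ diverges over the primes $p\equiv1\pmod3$. So almost every integer is exactly divisible by at least two such primes $p\geq61$.
\end{proof}

\section{Further cases}\label{sec:further}

It is pointed out in \cite[Section 7]{EZ} that the unknown exponents $\ell_i$ are the main obstacle to testing (II) and (IV) by computer. For odd $r$ this obstacle can be removed.

\begin{remark}
Put $\sigma_i=\sum_{l<i}(n_l/n_i-m_l/m_i)$. Let $h$ be an intertwiner with exponents $\ell_i$. Then $h(t^{-1},x^{-1},y^{-1})$ is an intertwiner too, and by \eqref{diagonal} its exponents are $\sigma_i-\ell_i$. It is unital if $h$ is.

The exponent vectors of order isomorphisms form a coset of a subgroup of $(\Z/r)^k$, if there are any. The same holds for unital ones. For odd $r$ such a coset therefore contains $(\sigma_i/2)_i$. With these exponents fixed, Theorem \ref{criterion} is a single linear system over $\Z$ for the $kr^3$ coefficients of $h$ modulo $(t^r-1)^k$. So for odd $r$, each of (I)--(IV) can be decided in time polynomial in $r$ and $k$.
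\end{remark}

Three questions remain open here. First, Theorem \ref{regular} concerns the stable relation. For $r=8$ the exact relation coincides with it, but we do not know whether the exact relation is regular for every prime power. Step $2^\circ$ of Proposition \ref{compact} does not preserve unitality. Second, the proof of Theorem \ref{regular} uses compactness and gives no bound on the size of the automaton. In particular it does not test the specific expression proposed for $r=5$ in \cite[Conjecture 7.4]{EZ}. Third, Theorems \ref{regular} and \ref{nonregular} leave regularity undecided for a set of orders of density zero, which includes $r=15$.

\end{document}
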